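\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\fin}{f_{\mathrm{in}}}

\title[Exponential convergence in an alignment model]{A short proof of exponential convergence in an alignment model with symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

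\begin{document}

\begin{abstract}
We study the homogeneous Cucker--Smale equation with noise and self-propulsion below the critical noise, where the minimizers of the free energy are parametrized by a sphere. Surin proved that a solution with less free energy than the isotropic state converges to a single minimizer, faster than any power of time, and exponentially under a weighted $L^2$ condition on the initial datum. We give a short proof of both results, which yields the exponential rate without that condition. Three applications of the Gibbs variational principle and one log-Sobolev inequality lead to a logistic differential inequality for the free energy. The proof needs no linearization, no propagation of moments and no preliminary convergence result.
\end{abstract}

\maketitle

\section{Introduction.}

Alignment models describe how a group of agents can agree on a direction of motion when each agent only imitates the others. In the model of Cucker and Smale \cite{CS} the agents adjust their velocities, while in that of Vicsek \emph{et al.} \cite{Vicsek} they adjust their orientations and are subject to noise. We are concerned with a mean field equation that combines alignment, noise and self-propulsion, studied in \cite{BCCD,Li,Surin} and, in dimension one, in \cite{Tugaut}. The probability density $f(t,v)$ of the velocities $v\in\R^d$, $d\ge1$, solves
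\begin{equation}\label{PDE}
\partial_t f=D\,\Delta f+\nabla\cdot\big[(\nabla\psi_\alpha+v-\uu_f)\,f\big],
\qquad
\psi_\alpha(v)=\frac\alpha4\,|v|^4-\frac\alpha2\,|v|^2,
\qquad
\uu_f=\int_{\R^d}v\,f\,dv ,
\end{equation}
where $D>0$ measures the noise and $\alpha>0$ the self-propulsion. Freezing the mean velocity at a value $\uu\in\R^d$ gives a linear equation, whose equilibrium is the Gibbs state
\[
G_\uu(v):=\frac{1}{\Z(\uu)}\,e^{-\frac1D\left(\frac12|v-\uu|^2+\psi_\alpha(v)\right)},
\qquad
\Z(\uu):=\int_{\R^d}e^{-\frac1D\left(\frac12|v-\uu|^2+\psi_\alpha(v)\right)}\,dv .
\]
The stationary states of \eqref{PDE} are the $G_\uu$ whose mean is $\uu$. They undergo a phase transition \cite{BCCD}, whose threshold was determined by Li.

\begin{proposition}[{\cite[Theorem 1.1, Proposition 2.1 and its proof]{Li}}]\label{prop:Li}
Let $\phi(s):=\frac\alpha4s^4+\frac{1-\alpha}2s^2$. The function
\[
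h(D):=\int_0^\infty\big(s^{d+1}-s^{d+3}\big)\,e^{-\phi(s)/D}\,ds
\]
has a unique positive root $D_*$. It is positive on $(0,D_*)$, and $D_*<1/d$.
\begin{itemize}
\item For $D\ge D_*$, the only stationary state is $G_0$.
\item For $D<D_*$, there is $r(D)>0$ such that the stationary states are $G_0$ and the polarized states $G_\uu$ with $\uu\in\Sp:=r(D)\,\mathbb S^{d-1}$.
\end{itemize}
\end{proposition}

From this statement we only use the properties of $h$ and $D_*$; the sphere $\Sp$ is recovered in Lemma~\ref{lem:V}. Throughout, a \emph{density} is a probability density on $\R^d$ with finite second moment. The \emph{relative entropy} and the \emph{free energy} are
\[
\HH[f|g]:=\int_{\R^d}f\log\frac fg\,dv,
\qquad
\F[f]:=\int_{\R^d}\Big(D\log f+\psi_\alpha+\frac12\,|v-\uu_f|^2\Big)f\,dv ,
\]
and we set $\F_0:=\F[G_0]$ and $\F_*:=\inf\F$. We prove the following result.

\begin{theorem}\label{thm:main}
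Let $D<D_*$. There are positive constants $\beta$ and $C$, depending only on $\alpha$ and $D$, with the following property. If $f$ solves \eqref{PDE} and its initial datum is a density $\fin$ with $\F[\fin]<\F_0$, then there is a unique $\uu_\infty\in\Sp$ such that
\[
\HH\big[f(t,\cdot)\,|\,G_{\uu_\infty}\big]+|\uu_f(t)-\uu_\infty|^2
\le C\,\frac{\F[\fin]-\F_*}{\F_0-\F[\fin]}\;e^{-\beta t}
\qquad\forall\,t\ge0 .
\]
\end{theorem}

This contains both main theorems of Surin \cite{Surin}. Under the same assumptions, \cite[Theorem~1.1]{Surin} states that the left-hand side decays faster than any power of $t$. In \cite[Theorem~1.2]{Surin} the decay is exponential, provided that $\fin$ also belongs to $L^2(G_\uu^{-1}dv)$ for every $\uu\in\Sp$. The proof in \cite{Surin} first shows that $|\uu_f|$ converges, then obtains algebraic rates from bounds on all the moments, and finally linearizes the equation around a moving Gibbs state. The last step rests on a weighted $L^2$ estimate, which we neither use nor reprove. We make no attempt to optimize $\beta$.

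The closest method is that of Monmarch\'e and Reygner \cite{MR}, and the general plan below is theirs: split the free energy into a relative entropy and a function of the mean, apply a uniform log-Sobolev inequality, and control the length of the trajectory by the dissipation. They carry it out with a fixed point analysis of the mean, Talagrand's transport inequality and the Benamou--Brenier formula. Among other results, they obtain exponential convergence for \eqref{PDE} with $d=1$ and data in a small Wasserstein ball around a polarized state. Here these tools are replaced by the elementary inequality \eqref{Gibbs}, used three times, and by the Cauchy--Schwarz inequality. The outcome is
\[
\frac{d}{dt}\F[f]\le-\,\beta\,\frac{(\F[f]-\F_*)\,(\F_0-\F[f])}{\F_0-\F_*}\,.
\]
This holds on the whole set $\{\F<\F_0\}$, so there is no need to bring the solution near equilibrium first.

Several ingredients are borrowed. Identity \eqref{id} is used in \cite{Li,Surin}, and its consequence \eqref{Gibbs} appears as a variational formula in \cite{BBD}; see also \cite{Monmarche}. Our third use of \eqref{Gibbs} is the duality argument of Bobkov and G\"otze \cite{BG}, restricted to linear functions. In Lemma~\ref{lem:V} we count the sign changes of a power series, as Herrmann and Tugaut \cite{HT,Tugaut} did for $d=1$. Combined with an integration by parts and a completion of the square taken from \cite{Li}, this works in every dimension.

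Section~\ref{sec:prelim} gathers the standard facts that we need. The logistic inequality is established in Section~\ref{sec:rate}, and Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:conv}.

\section{Preliminary results.}\label{sec:prelim}

\subsection{Solutions and dissipation.}
Let $\fin$ be a density with finite free energy. Since $\psi_\alpha$ is semiconvex and bounded below and the interaction is quadratic, \eqref{PDE} has a unique gradient flow solution starting from $\fin$; see \cite[Theorems 11.2.1 and 11.2.8]{AGS} and \cite[Section 2.1]{MR}. This is what we call the solution. It satisfies \eqref{PDE} in the sense of distributions, $\uu_f$ is continuous on $[0,\infty)$, and
\begin{equation}\label{dissip}
\F[f(s,\cdot)]-\F[f(t,\cdot)]=\int_s^t\I[f(\tau,\cdot)]\,d\tau
\quad\text{for }0\le s\le t,
\qquad
\I[f]:=D^2\int_{\R^d}\Big|\nabla\log\frac{f}{G_{\uu_f}}\Big|^2f\,dv .
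\end{equation}
The same identity is the starting point of \cite{Li,Surin}.

The Fisher information $\I$ also bounds the speed of $\uu_f$. Indeed, \eqref{PDE} reads $\partial_tf=\nabla\cdot J$ with $J=D\,f\,\nabla\log(f/G_{\uu_f})$, and $\int_{\R^d}|J|\,dv\le\I[f]^{1/2}$ by the Cauchy--Schwarz inequality. Test the equation against $v\,\chi(v/n)$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near the origin. The gradients of these functions are uniformly bounded, so letting $n\to\infty$ gives
\begin{equation}\label{speed}
|\uu_f(t)-\uu_f(s)|=\Big|\int_s^t\!\int_{\R^d}J\,dv\,d\tau\Big|\le\int_s^t\I[f(\tau,\cdot)]^{1/2}\,d\tau .
\end{equation}

\subsection{The Gibbs variational principle.}
Let $\V(\uu):=-D\log\Z(\uu)$. This function is smooth and radial, and we also write it as $\V(|\uu|)$. By dominated convergence $\Z(\uu)\to0$, that is, $\V(\uu)\to+\infty$, as $|\uu|\to\infty$. Since $\int|v-\uu|^2f\,dv=\int|v-\uu_f|^2f\,dv+|\uu-\uu_f|^2$, every density $f$ and every $\uu\in\R^d$ satisfy
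\begin{equation}\label{id}
\F[f]=D\,\HH[f|G_\uu]+\V(\uu)-\frac12\,|\uu-\uu_f|^2 .
\end{equation}
Relative entropy is nonnegative, and therefore
\begin{equation}\label{Gibbs}
\V(\uu)\le\F[f]+\frac12\,|\uu-\uu_f|^2 .
\end{equation}
Differentiating $\Z$, and then using $\int\nabla G_\uu\,dv=0$, we find
\begin{equation}\label{gradV}
\nabla\V(\uu)=\uu-\uu_{G_\uu}=\alpha\int_{\R^d}\big(|v|^2-1\big)\,v\,G_\uu\,dv .
\end{equation}
Thus $G_\ww$ is stationary exactly when $\nabla\V(\ww)=0$, and in that case $\F[G_\ww]=\V(\ww)$ by \eqref{id}. In particular $\F_0=\V(0)$.

\subsection{Log-Sobolev inequality.}
We use the Bakry--\'Emery criterion \cite{BE} (see also \cite{BL}) and the Holley--Stroock lemma \cite{HS} in the following form. If a density $g$ is proportional to $e^{-|v-\uu|^2/(2D)-U-W}$, with $U$ convex and $W$ bounded, then every density $f$ satisfies
\[
\HH[f|g]\le\frac D2\,e^{\sup W-\inf W}\int_{\R^d}\Big|\nabla\log\frac fg\Big|^2f\,dv .
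\]
This applies to $g=G_\uu$ with $U=\frac\alpha{4D}(|v|^2-1)_+^2$ and $W=\frac\alpha{4D}(1-|v|^2)_+^2$. For $\uu=\uu_f$ it gives
\begin{equation}\label{LSI}\tag{LSI}
\I[f]\ge\kappa\,D\,\HH[f|G_{\uu_f}],\qquad\kappa:=2\,e^{-\alpha/(4D)} .
\end{equation}

\section{A logistic inequality for the free energy.}\label{sec:rate}

From now on $D<D_*$.

\subsection{The zeros of \texorpdfstring{$\V'$}{V'}.}

\begin{lemma}\label{lem:V}
There are $r>0$ and a continuous function $\omega:[0,\infty)\to(0,\infty)$ such that
\[
\V'(R)=R\,(R-r)\,\omega(R)\qquad\forall\,R\ge0 .
\]
\end{lemma}

\begin{proof}
Let $K(R):=\int_{\R^d}e^{(Rv_1-\phi(|v|))/D}\,dv>0$. Take $\uu=R\,e_1$ in \eqref{gradV}, expand $e^{Rv_1/D}$ and pass to polar coordinates. The quartic growth of $\phi$ justifies termwise integration, and we obtain the entire series
\[
P(R):=K(R)\,\V'(R)=\alpha\int_{\R^d}\big(|v|^2-1\big)\,v_1\,e^{(Rv_1-\phi(|v|))/D}\,dv=\sum_{k\ge0}b_k\,c_k\,R^{2k+1},
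\]
where
\[
b_k:=\int_0^\infty(s^2-1)\,s^{d+2k+1}e^{-\phi(s)/D}\,ds,
\qquad
c_k:=\frac{\alpha}{(2k+1)!\,D^{2k+1}}\int_{\mathbb S^{d-1}}\sigma_1^{2k+2}\,d\sigma>0 .
\]
We have $b_0=-h(D)<0$ and
\[
b_{k+1}-b_k=\int_0^\infty(s^2-1)^2\,s^{d+2k+1}e^{-\phi(s)/D}\,ds>0 .
\]
Since $\V\to+\infty$, the function $P$ is positive somewhere on $(0,\infty)$, so some $b_k$ is positive. Hence there is $n\ge1$ such that $b_k<0$ for $k<n$ and $b_k\ge0$ for $k\ge n$. For $R>0$, every term of
\[
\frac{d}{dR}\,\frac{P(R)}{R^{2n}}=\sum_{k\ge0}(2k+1-2n)\,b_k\,c_k\,R^{2k-2n}
\]
is then nonnegative, and the first one is positive. As $P(0)=0$ and $P'(0)=b_0c_0<0$, it follows that $P$ has exactly one positive zero $r$, and that $P'(r)>0$. So $P(R)/\big(R\,(R-r)\big)$ extends to a continuous positive function on $[0,\infty)$. Dividing it by $K$ gives $\omega$.
\end{proof}

By the lemma, $r=r(D)$ and the set of minimizers of $\V$ is $\Sp$. For $\ww\in\Sp$ and any density $f$, \eqref{Gibbs} gives $\F[f]\ge\V(\uu_f)\ge\V(\ww)=\F[G_\ww]$. Consequently
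\[
\F_*=\F[G_\ww]=\V(\ww)\quad\forall\,\ww\in\Sp,
\qquad
\delta:=\F_0-\F_*=\V(0)-\V(r)>0 .
\]

\subsection{A lower bound on the Fisher information.}

\begin{proposition}\label{prop:logistic}
There is $\beta=\beta(d,\alpha,D)>0$ such that every density $f$ with $\F[f]<\F_0$ satisfies
\[
\I[f]\ge\frac\beta\delta\,\big(\F[f]-\F_*\big)\big(\F_0-\F[f]\big).
\]
\end{proposition}

\begin{proof}
The set $B:=\{\V\le\F_0\}$ is compact. Let $m:=\min_{\uu\in B}\omega(|\uu|)>0$, and choose $L\ge1$ such that $\nabla^2\V\ge(1-L)\,\mathrm{Id}$ on the compact set $\{\uu+\theta\,\nabla\V(\uu):\uu\in B,\ 0\le\theta\le1\}$. These constants do not depend on $f$.

Write $R:=|\uu_f|$ and $\E:=D\,\HH[f|G_{\uu_f}]$. Identity \eqref{id} with $\uu=\uu_f$ reads
\begin{equation}\label{split}
\F[f]=\E+\V(\uu_f),
\end{equation}
so that $\uu_f\in B$. We now apply \eqref{Gibbs} three times.

\smallskip\noindent
(i) For the density $f$ and $\uu=0$, it gives
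\[
0<\F_0-\F[f]\le\tfrac12\,R^2 .
\]

\noindent
(ii) For the density $G_\ww$ with $\ww=r\,\uu_f/R\in\Sp$, and $\uu=\uu_f$, it gives
\[
0\le\V(\uu_f)-\F_*\le\tfrac12\,(R-r)^2 .
\]

\noindent
(iii) For the density $f$ and $\uu=\uu_f+\xi$ with $\xi:=\nabla\V(\uu_f)/L$, it gives, together with \eqref{split}, Taylor's formula and Lemma~\ref{lem:V},
\[
\E\ge\V(\uu_f+\xi)-\V(\uu_f)-\frac12\,|\xi|^2
\ge\nabla\V(\uu_f)\cdot\xi-\frac L2\,|\xi|^2
=\frac{|\nabla\V(\uu_f)|^2}{2L}
\ge\frac{m^2}{2L}\,R^2\,(R-r)^2 .
\]

By (iii), the product of (i) and (ii) is at most $L\,\E/(2m^2)$. Using \eqref{split} and $\F_0-\F[f]\le\delta$, we get
\[
\big(\F_0-\F[f]\big)\big(\F[f]-\F_*\big)
=\big(\F_0-\F[f]\big)\,\E+\big(\F_0-\F[f]\big)\big(\V(\uu_f)-\F_*\big)
\le\Big(\delta+\frac{L}{2m^2}\Big)\,\E .
\]
Since $\I[f]\ge\kappa\,\E$ by \eqref{LSI}, the claim holds with $\beta:=\kappa\,\delta\big/\big(\delta+\frac L{2m^2}\big)$.
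\end{proof}

\section{Convergence of the mean velocity and proof of Theorem~\ref{thm:main}.}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\F(t)$ and $\I(t)$ for the free energy and the Fisher information of $f(t,\cdot)$. By \eqref{dissip} we have $\F(t)\le\F[\fin]<\F_0$, and the function
\[
y(t):=\frac{\F(t)-\F_*}{\F_0-\F(t)}
\]
is locally absolutely continuous on $[0,\infty)$. Proposition~\ref{prop:logistic} gives $y'=-\delta\,\I/(\F_0-\F)^2\le-\beta\,y$ almost everywhere. Hence
\begin{equation}\label{decay}
\F(t)-\F_*\le\delta\,y(t)\le A\,e^{-\beta t},\qquad A:=\delta\,y(0).
\end{equation}
By the Cauchy--Schwarz inequality on intervals of length one, \eqref{dissip} and \eqref{decay},
\[
\int_t^\infty\I(\tau)^{1/2}\,d\tau
\le\sum_{n\ge0}\Big(\int_{t+n}^{t+n+1}\I(\tau)\,d\tau\Big)^{1/2}
\le\sum_{n\ge0}\big(\F(t+n)-\F_*\big)^{1/2}
\le\frac{\sqrt A\;e^{-\beta t/2}}{1-e^{-\beta/2}}\,.
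\]
In view of \eqref{speed}, $\uu_f(t)$ has a limit $\uu_\infty$, and
\begin{equation}\label{mean}
|\uu_f(t)-\uu_\infty|^2\le\frac{A\,e^{-\beta t}}{(1-e^{-\beta/2})^2}\,.
\end{equation}
Letting $t\to\infty$ in $\F_*\le\V(\uu_f(t))\le\F(t)$ shows that $\V(\uu_\infty)=\F_*$, that is, $\uu_\infty\in\Sp$. Identity \eqref{id} with $\uu=\uu_\infty$ now becomes
\[
D\,\HH\big[f(t,\cdot)\,|\,G_{\uu_\infty}\big]=\F(t)-\F_*+\frac12\,|\uu_f(t)-\uu_\infty|^2 ,
\]
and the estimate of the theorem follows from \eqref{decay} and \eqref{mean}.

So far $\beta$ and $C$ depend on $d$, $\alpha$ and $D$. For given $\alpha$ and $D$, the condition $D<D_*$ forces $d<1/D$. Taking the smallest $\beta$ and the largest $C$ over these finitely many dimensions removes the dependence on $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

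\bibitem{BE} D.~Bakry and M.~\'Emery, Diffusions hypercontractives, \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BCCD} A.~B.~T.~Barbaro, J.~A.~Ca\~nizo, J.~A.~Carrillo and P.~Degond, Phase transitions in a kinetic flocking model of Cucker--Smale type, \emph{Multiscale Model. Simul.} 14 (2016), 1063--1088.

\bibitem{BBD} R.~Bauerschmidt, T.~Bodineau and B.~Dagallier, A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems, arXiv:2503.24372.

\bibitem{BG} S.~G.~Bobkov and F.~G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 163 (1999), 1--28.

\bibitem{BL} S.~G.~Bobkov and M.~Ledoux, From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities, \emph{Geom. Funct. Anal.} 10 (2000), 1028--1052.

\bibitem{CS} F.~Cucker and S.~Smale, Emergent behavior in flocks, \emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.

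\bibitem{HT} S.~Herrmann and J.~Tugaut, Non-uniqueness of stationary measures for self-stabilizing processes, \emph{Stochastic Process. Appl.} 120 (2010), 1215--1246.

\bibitem{HS} R.~Holley and D.~Stroock, Logarithmic Sobolev inequalities and stochastic Ising models, \emph{J. Stat. Phys.} 46 (1987), 1159--1194.

\bibitem{Li} X.~Li, Phase transition and asymptotic behaviour of flocking Cucker--Smale model, arXiv:1906.07517.

\bibitem{Monmarche} P.~Monmarch\'e, Equivalence between $N$-particle log-Sobolev inequalities and non-linear {\L}ojasiewicz inequalities for a class of mean field systems, arXiv:2609.06574.

\bibitem{MR} P.~Monmarch\'e and J.~Reygner, Local convergence rates for Wasserstein gradient flows and McKean--Vlasov equations with multiple stationary solutions, arXiv:2404.15725.

\bibitem{Surin} A.~Surin, Rates of convergence in long time asymptotics of an alignment model with symmetry breaking, arXiv:2509.06765.

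\bibitem{Tugaut} J.~Tugaut, Phase transitions of McKean--Vlasov processes in double-wells landscape, \emph{Stochastics} 86 (2014), 257--284.

\bibitem{Vicsek} T.~Vicsek, A.~Czir\'ok, E.~Ben-Jacob, I.~Cohen and O.~Shochet, Novel type of phase transition in a system of self-driven particles, \emph{Phys. Rev. Lett.} 75 (1995), 1226--1229.

\end{thebibliography}

\end{document}
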